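# Chaos and integrability for all left-invariant metrics on semisimple Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolsinov, Veselov and Ye showed that, for the naturally reductive metrics on $\Gamma\backslash PSL(2,\mathbb R)$, the phase space splits into an integrable region and a region of positive topological entropy. We establish the corresponding splitting for every left-invariant metric, every noncompact semisimple group and every lattice. Each non-elliptic region has positive entropy for the *Liouville measure*. For irreducible lattices, its only analytic integrals are those of the Euler equation. For $PSL(2,\mathbb R)$ with an arbitrary left-invariant metric, we determine the ergodic components of the chaotic region and compute both entropies exactly.

## 1. Introduction

Throughout, $G$ is a connected noncompact semisimple Lie group with finite centre, and $\Gamma\subset G$ is a lattice, not necessarily cocompact. Let $K$ be a maximal compact subgroup and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition. Put $o=K\in G/K$, $d=\dim G$ and $r=\operatorname{rank}\mathfrak g_{\mathbb C}$. We identify $\mathfrak g^*$ with $\mathfrak g$ by a positive multiple $(\,,)$ of the Killing form.

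An inner product $\langle\,,\rangle$ on $\mathfrak g$ defines a left-invariant metric. Its geodesic flow $\phi_t$ on $T^*(\Gamma\backslash G)=\Gamma\backslash G\times\mathfrak g$ is
$$\dot g=g\Omega,\qquad \dot m=[m,\Omega],\qquad\text{where } (m,\cdot)=\langle\Omega,\cdot\rangle .$$
The second equation is the *Euler equation*. The energy is $H=\frac12(m,\Omega)$, and $J=\operatorname{Ad}_g m$ is conserved on $T^*G$.

Let $\mu$ be the Liouville probability measure on $\{H=\frac12\}$. It is the product of Haar measure and the round measure on the ellipsoid $\{H=\frac12\}\subset\mathfrak g$. The *Liouville entropy* of an invariant set of positive measure is the entropy of $\phi_1$ for the normalised restriction of $\mu$.

### Previous results

Bolsinov, Veselov and Ye [BVY, Theorem 1.1 of the arXiv version] treat $G=PSL(2,\mathbb R)$ with the left-invariant metrics that are also right $SO(2)$-invariant. Put $\Delta=(m,m)$. They prove that the flow is analytically Liouville integrable on $\{\Delta<0\}$. On $\{\Delta>0\}$ it has positive topological entropy and no smooth integral independent of $H$ and $\Delta$. Their proof uses the extra symmetry to reduce to magnetic flows on surfaces, studied by Hedlund, Arnold and Taimanov [He, Ar, T2].

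For general metrics on compact quotients, the known results are global and come from the fundamental group. The topological entropy is positive [Di]. Global analytic integrability is impossible [T1], which now also follows from the zero-entropy theorem of Liu, Liu and Zhang [LLZ]. Butler [Bu] excludes tame smooth integrability in dimension three.

None of these general results gives chaos on a set of positive measure. Indeed, the locally homogeneous $Sol$-manifolds of [BT] have positive topological entropy, but are smoothly integrable and have zero Liouville entropy. I know of no extension of the theorem of [BVY] to arbitrary left-invariant metrics, even for $PSL(2,\mathbb R)$.

### New results

Let $D(\xi)$ be the coefficient of $t^r$ in $\det(t-\operatorname{ad}\xi)$, so that $\mathfrak g'=\{D\ne0\}$ is the set of regular semisimple elements. Its connected components $C$ are finitely many $\operatorname{Ad}$-invariant open cones. They give invariant regions
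$$U_C=\Gamma\backslash G\times C,\qquad S_C=U_C\cap\{H=\tfrac12\},$$
and the $U_C$ fill the phase space up to a null set.

Call $C$ *elliptic* if the centralisers in $\mathfrak g$ of its elements are conjugate into $\mathfrak k$. (The conjugacy class of the centraliser is constant on $C$.) Elliptic components exist if and only if $\operatorname{rank}K=r$. For $\mathfrak{sl}(2,\mathbb R)$, the two halves of $\{\Delta<0\}$ are elliptic and $\{\Delta>0\}$ is not.

Let $E_C\subset S_C$ be the set of vectors whose geodesic, lifted to $G$, satisfies
$$\liminf_{t\to+\infty}\tfrac1t\operatorname{dist}(o,g(t)o)>0.$$

We call the Euler equation *integrable on $C$* if $H$ and the $r$ basic invariant polynomials extend to $k=(d+r)/2$ Poisson commuting analytic functions on $C$, independent almost everywhere.

**Theorem A.** *Take any left-invariant Riemannian metric on $G$ and any component $C$.*

1. *If $C$ is elliptic, every geodesic of $G$ with $m\in C$ is bounded. On $U_C$ there are $d$ analytic integrals, independent almost everywhere, which commute with all functions of $m$. If the Euler equation is integrable on $C$, then the geodesic flow on $U_C$ is analytically integrable in the noncommutative sense, and almost every orbit is a linear winding on a $k$-torus.*
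2. *If $C$ is not elliptic, then $\mu(E_C)>0$. Every invariant set meeting $E_C$ in positive measure has positive Liouville entropy. In particular, $S_C$ does.*
3. *Suppose that $C$ is not elliptic, $G$ has no compact factors and $\Gamma$ is irreducible. (The last two conditions hold if $G$ is simple.) Then every measurable integral on $S_C$ agrees almost everywhere on $E_C$ with a function of $m$. No $C^1$ integral on $U_C$ is almost everywhere independent of the components of $m$. Every analytic integral on $U_C$ is a function of $m$.*
4. *If $\Gamma$ is cocompact, the Liouville entropy of $S_C$ equals the entropy of its factor, the Euler flow, when $C$ is elliptic. Otherwise it is strictly larger.*

Positivity of the entropy does not even require homogeneity.

**Theorem B.** *Let $G$ act properly, cocompactly and isometrically on a connected Riemannian manifold $X$, with $\Gamma$ acting freely. Then the geodesic flow of $\Gamma\backslash X$ has positive Liouville entropy.*

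There is no curvature assumption. Theorem B covers every invariant metric on every homogeneous space of $G$ with compact isotropy.

For $G=PSL(2,\mathbb R)$ we can say much more. Take $(\xi,\eta)=2\operatorname{tr}\xi\eta$ and
$$e_1=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad e_2=\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad e_3=\tfrac12\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Any inner product can be diagonalised simultaneously with $(\,,)$, and $\operatorname{Ad}G=SO(2,1)_0$. So after a right translation, which descends to $\Gamma\backslash G$, every left-invariant metric has the form
$$\Big|\sum\omega_ie_i\Big|^2=I_1\omega_1^2+I_2\omega_2^2+I_3\omega_3^2,\qquad 0<I_1\le I_2,\quad I_3>0.$$
The metrics of [BVY] are those with $I_1=I_2$. Put $a_i=1/I_i$ and $w(\theta)=a_1\cos^2\theta+a_2\sin^2\theta$.

**Theorem C.** *Let $G=PSL(2,\mathbb R)$, with any lattice and any left-invariant metric.*

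1. *The flow is analytically Liouville integrable on $\{\Delta<0\}$.*
2. *Let $0<s<\sqrt{I_2}$ and $s\neq\sqrt{I_1}$. On each component of $\{H=\frac12,\ \Delta=s^2\}$, the flow is analytically conjugate to the product of a circle rotation and the hyperbolic geodesic flow $q\mapsto q\exp(t\chi(s)e_1)$ on $\Gamma\backslash G$. Here*
$$\chi(s)=s\,\frac{\int w\,[(1-s^2w)(w+a_3)]^{-1/2}\,d\theta}{\int[(1-s^2w)(w+a_3)]^{-1/2}\,d\theta}>0,$$
*and both integrals are over $\{\theta\in[0,\pi/2]:s^2w(\theta)<1\}$. Each component is ergodic, with entropy $\chi(s)$. Every $C^1$ integral $F$ on $\{\Delta>0\}$ satisfies $dF\wedge dH\wedge d\Delta\equiv0$.*
3. *With $\operatorname{AGM}$ the arithmetic–geometric mean, the Liouville entropy of the whole flow is*
$$h_\mu=\frac{\pi}{4\operatorname{AGM}\big(\sqrt{I_1+I_3},\sqrt{I_2+I_3}\big)}.$$
4. *If $\Gamma$ is cocompact, the topological entropy is $h_{\rm top}=1/\sqrt{I_1}$.*

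**Corollary D.** *Suppose that $\mathfrak k\perp\mathfrak p$ and $\langle\,,\rangle=\alpha(\,,)$ on $\mathfrak p$, as for the metrics on $SL(n,\mathbb R)$ in [BVY]. Then $E_C=S_C$ for every non-elliptic $C$. In particular, on $\Gamma\backslash SL(n,\mathbb R)$ with $n\ge3$, every invariant set of positive measure has positive Liouville entropy, and every measurable integral is almost everywhere a function of $m$.*

For a general group and a general metric, I prove that $E_C$ has positive measure. I do not claim that it has full measure in $S_C$.

**Method.** In general the Euler equation cannot be solved, so escaping geodesics have to be found indirectly. We divide by a horospherical subgroup, as in the projection method of Olshanetsky and Perelomov [OP]. On the quotient, an equipartition identity forces a nonzero mean drift. The geodesics obtained in this way form a null set, but their $G$-translates have positive measure (§3). Escape then gives entropy (§4) and rules out integrals (§5).

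## 2. Preliminaries

In §§2–4, $X$ is as in Theorem B; this includes $X=G$. We write $\phi_t$ and $\mu$ also for the geodesic flow and Liouville measure on the unit tangent bundle $SX$. The momentum map $J:TX\to\mathfrak g$ is defined by $(J(z),\xi)=\langle z,\xi_X\rangle$, where $\xi_X$ is the Killing field of $\xi$. It is equivariant and conserved.

If a unimodular group $L$ acts properly and cocompactly on a manifold $Z$, there is a *cut-off function*: a smooth compactly supported $\kappa\ge0$ with $\int_L\kappa(lz)\,dl=1$ for all $z$. The next lemma is standard.

**Lemma 2.1.** *Suppose that $L$ preserves a smooth measure $\mu$ on $Z$ and commutes with a $\mu$-preserving flow. Then the image $\nu$ of $\kappa\mu$ on $L\backslash Z$ is finite and flow-invariant. An $L$-invariant Borel set is $\nu$-null if and only if it is $\mu$-null.*

*Proof.* Let $u\geq0$ be $L$-invariant and let $\kappa'$ be another cut-off function. By unimodularity,
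$$\int u\kappa\,d\mu=\iint u(z)\kappa(z)\kappa'(lz)\,dl\,d\mu=\iint u(z)\kappa(l^{-1}z)\kappa'(z)\,dl\,d\mu=\int u\kappa'\,d\mu.$$
Taking $\kappa'=\kappa\circ\phi_t$ gives invariance. If $\int u\kappa\,d\mu=0$, then $\int u(z)\kappa(lz)\,d\mu=0$ for every $l$. Integrating over $l$ gives $\int u\,d\mu=0$. The converse is clear. ∎

There is a smooth equivariant map $\pi:X\to G/K$. For $X=G$ take $\pi(g)=go$. In general, take a cut-off function on $X$ and let $\pi(x)$ be the minimum point of
$$p\mapsto\int_G\kappa(g^{-1}x)\operatorname{dist}(p,go)^2\,dg.$$
This minimum is unique and nondegenerate because $G/K$ is a Hadamard manifold. Cocompactness makes $\pi$ proper. We also write $\pi$ for its composition with $SX\to X$, and define
$$\ell(z)=\liminf_{t\to+\infty}\tfrac1t\operatorname{dist}(o,\pi(\phi_tz)),\qquad E=\{\ell>0\}\subset SX.$$
The set $E$ is Borel and is invariant under $G$ and under the flow.

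## 3. A positive measure of geodesics escape

Let $P=MAN$ be the Langlands decomposition of a proper parabolic subgroup, with Lie algebra $\mathfrak q=\mathfrak m\oplus\mathfrak a\oplus\mathfrak n$. We use the following standard facts [Kn, Ch. VII].

- $G=PK$ and $P\cap K\subset M$.
- $L=MA$ is unimodular, $A$ is central in $L$, and $\mathfrak a\ne0$.
- $\mathfrak n^\perp=\mathfrak q$ and $\mathfrak m\perp\mathfrak a$ for the form $(\,,)$.
- The weights of $\mathfrak a$ on $\mathfrak g/\mathfrak q$ are nonzero.
- $\operatorname{ad}\mathfrak n$ strictly raises $\mathfrak a$-weights. Hence, for $\xi\in\mathfrak q$, the characteristic polynomials of $\operatorname{ad}\xi$ on $\mathfrak g$ and on $\mathfrak g/\mathfrak q$ do not depend on the $\mathfrak n$-component of $\xi$.

**Proposition 3.1.** *Let $\mathcal O=\mathfrak m$ or, if $X=G$, let $\mathcal O$ be any nonempty $\operatorname{Ad}M$-invariant open cone in $\mathfrak m$. Then*
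$$\mu\{z\in E:\ J(z)\in\operatorname{Ad}(G)(\mathcal O+\mathfrak a+\mathfrak n)\}>0.$$

*Proof.* **Step 1: reduction by $N$.** The group $N$ has no nontrivial compact subgroups, so it acts freely and properly on $X$. Give $Y=N\backslash X$ the metric for which $X\to Y$ is a Riemannian submersion.

A vector $z$ is horizontal exactly when $J(z)\in\mathfrak n^\perp=\mathfrak q$. The unit horizontal vectors therefore form a flow-invariant submanifold
$$\Sigma=\{z\in SX:J(z)\in\mathfrak q\}$$
of codimension $\dim\mathfrak n$. The projection $\Sigma\to SY$ is a principal $N$-bundle, and it intertwines the geodesic flows.

The group $P$ is transitive on $G/K$ and $\pi$ is proper, so $P$ acts cocompactly on $X$. Hence $L=P/N$ acts properly, cocompactly and isometrically on $Y$. The components $J_{\mathfrak m}$ and $J_{\mathfrak a}$ of $J|_\Sigma$ descend to the momentum map of this action. They are conserved, and $J_{\mathfrak a}$ is $L$-invariant.

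The homomorphism $P\to\mathfrak a$ given by the logarithm of the $A$-component is trivial on $P\cap K$. It defines a smooth map $b:G/K\to\mathfrak a$, which is Lipschitz because its differential is $P$-invariant. The map $b\circ\pi$ descends to a map $Y\to\mathfrak a$, again denoted by $b$. Its differential is $L$-invariant and satisfies
$$db(\xi_Y)=\xi\quad(\xi\in\mathfrak a),\qquad db(\eta_Y)=0\quad(\eta\in\mathfrak m).\tag{1}$$

**Step 2: nonzero drift on $Y$.** Split $z\in T_yY$ orthogonally as $z=z'+z''$, with $z'\in\ker db$ and $z''\perp\ker db$. By (1), $J_{\mathfrak m}(z)=J_{\mathfrak m}(z')$.

Put $\xi=db(z)=db(z'')$. By (1), $\xi_Y-z''\in\ker db$. Therefore
$$(J_{\mathfrak a}(z),db(z))=\langle z,\xi_Y\rangle=|z''|^2+\langle z',\xi_Y\rangle.\tag{2}$$
The last term is odd under the reflection $z'+z''\mapsto z'-z''$.

Let $W=\{z\in SY:J_{\mathfrak m}(z)\in\mathcal O\}$. This open set is invariant under $L$, under the flow and under the reflection. It is nonempty. This is clear if $\mathcal O=\mathfrak m$. If $X=G$, then $L$ acts freely on $Y$, so $J_{\mathfrak m}:T_yY\to\mathfrak m$ is onto.

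Apply Lemma 2.1 to $SY$, with a cut-off function pulled back from $Y$. The reflection preserves the round measure on each sphere $S_yY$, so (2) gives
$$\int_{L\backslash W}(J_{\mathfrak a},db)\,d\nu=\int_{L\backslash W}|z''|^2\,d\nu>0.$$
By Birkhoff's theorem on $L\backslash SY$, the limit
$$v(z)=\lim_{t\to+\infty}\frac1t\int_0^t db(\phi_uz)\,du=\lim_{t\to+\infty}\frac{b(\phi_tz)-b(z)}t$$
exists almost everywhere. Since $W$ and $J_{\mathfrak a}$ are flow-invariant, $\int_{L\backslash W}(J_{\mathfrak a},v)\,d\nu$ equals the positive integral above. So $v\ne0$ on a subset of $W$ of positive measure.

Let $\Sigma_0\subset\Sigma$ be the preimage of this subset. It has positive measure in the manifold $\Sigma$, and $J(\Sigma_0)\subset\mathcal O+\mathfrak a+\mathfrak n$. Since $b$ is Lipschitz on $G/K$, we also have $\Sigma_0\subset E$.

**Step 3: saturation by $G$.** For horizontal $z$, put
$$\delta(z)=\det\big(\operatorname{ad}J(z)\,\big|\,\mathfrak g/\mathfrak q\big).$$
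On each horizontal space this is a homogeneous polynomial depending only on $J_{\mathfrak m}+J_{\mathfrak a}$.

It is not the zero polynomial. Indeed, on $(\ker db)^\perp$ we have $J_{\mathfrak m}=0$, while $J_{\mathfrak a}$ is injective by (2) and hence onto $\mathfrak a$. A generic element of $\mathfrak a$ acts invertibly on $\mathfrak g/\mathfrak q$. Thus $\Sigma^*=\{\delta\ne0\}$ is open and has full measure in $\Sigma$.

The map $\bar J=J\bmod\mathfrak q:SX\to\mathfrak g/\mathfrak q$ vanishes on $\Sigma$. Its derivative along $\xi\in\mathfrak g$ is $[\xi,J]\bmod\mathfrak q$. So at a point of $\Sigma^*$ it maps the tangent space of the $G$-orbit onto $\mathfrak g/\mathfrak q$. Since $\operatorname{codim}\Sigma=\dim\mathfrak g/\mathfrak q$, the orbit is transverse to $\Sigma$. Hence
$$G\times\Sigma^*\to SX,\qquad(g,z)\mapsto gz,$$
is a submersion.

Preimages of null sets under a submersion are null. The preimage of the set in the proposition contains $G\times(\Sigma_0\cap\Sigma^*)$, which is not null. ∎

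The next lemma places these geodesics in a prescribed component.

**Lemma 3.2.** *If $C$ is not elliptic, there are a proper parabolic subgroup $MAN$ and a nonempty $\operatorname{Ad}M$-invariant open cone $\mathcal O\subset\mathfrak m$ such that $(\mathcal O+\mathfrak a+\mathfrak n)\cap\mathfrak g'\subset C$.*

*Proof.* Choose $\xi_0\in C$ whose centraliser is stable under the Cartan involution. This centraliser is a Cartan subalgebra $\mathfrak t\oplus\mathfrak a$ with $\mathfrak t\subset\mathfrak k$ and $0\ne\mathfrak a\subset\mathfrak p$. There is a parabolic subgroup $MAN$ with $\operatorname{Lie}A=\mathfrak a$, for which $\mathfrak t$ is a Cartan subalgebra of $\mathfrak m$ [Kn, §VII.7].

Roots take imaginary values on $\mathfrak t$ and real values on $\mathfrak a$. A root is called *imaginary* if it vanishes on $\mathfrak a$, *real* if it vanishes on $\mathfrak t$, and *complex* otherwise. The imaginary roots are the roots of $\mathfrak m$. Let $\mathfrak t^+\subset\mathfrak t$ be their open chamber containing the $\mathfrak t$-component of $\xi_0$. Then $\mathcal O=\operatorname{Ad}(M)\mathfrak t^+$ is an open cone in $\mathfrak m$.

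On the convex set $\mathfrak t^++\mathfrak a$, no imaginary root vanishes, and each complex root vanishes in codimension two. So the components of $(\mathfrak t^++\mathfrak a)\cap\mathfrak g'$ correspond to the chambers cut out in $\mathfrak a$ by the real roots.

The reflections in real roots fix $\mathfrak t$ and generate a group that is transitive on these chambers. They are induced by elements of $G$, because each real root has a real $\mathfrak{sl}_2$-triple. As $C$ is $\operatorname{Ad}G$-invariant, it contains $(\mathfrak t^++\mathfrak a)\cap\mathfrak g'$, and therefore $(\mathcal O+\mathfrak a)\cap\mathfrak g'$.

Finally, $D$ is constant on each connected set $\eta+\mathfrak n$ with $\eta\in\mathfrak m\oplus\mathfrak a$. The lemma follows. ∎

For $X=G$ we have $J\in\mathfrak g'$ almost everywhere, and $J\in C$ if and only if $m\in C$. Proposition 3.1 and Lemma 3.2 therefore give
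$$\mu(E_C)>0\quad\text{for every non-elliptic }C.\tag{3}$$
For general $X$, taking $\mathcal O=\mathfrak m$ gives $\mu(E)>0$.

## 4. Escape implies entropy

We argue directly, so that noncompact quotients are covered. Haar measure on $G$ is denoted by $|\cdot|$.

**Lemma 4.1.** *For each compact $Q\subset G$ there are $c_1,c_2>0$ such that, for all $g\in G$,*
$$|Q\cap gQg^{-1}|\le c_1e^{-c_2\operatorname{dist}(o,go)}.$$

*Proof.* Replace $Q$ by $KQK$. By the Cartan decomposition we may then assume $g=a=e^\xi$, with $\xi$ in the closed positive Weyl chamber of a minimal parabolic subgroup $P_0$. Let $N^-$ be the opposite unipotent group. Multiplication embeds $N^-\times P_0$ as an open subset of $G$, on which Haar measure is the product of Haar measure on $N^-$ and right Haar measure on $P_0$.

Take compact identity neighbourhoods $V^-\subset N^-$ and $V^+\subset P_0$, and put $V=V^-V^+$. Then
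$$V\cap aVa^{-1}\subset(aV^-a^{-1})V^+.$$
The set on the right has measure $e^{-2\rho(\xi)}|V|$, where $2\rho$ is the sum of the positive restricted roots with multiplicity. On the closed chamber, $2\rho(\xi)\ge c_2\operatorname{dist}(o,ao)$ for some $c_2>0$.

Cover $Q$ by finitely many sets $x_iV_1$, where $V_1$ is an identity neighbourhood with $V_1^{-1}V_1\subset V$. Each nonempty set $x_iV_1\cap ax_jV_1a^{-1}$ lies in a left translate of $V\cap aVa^{-1}$. Summing over $i,j$ gives the bound. ∎

**Proposition 4.2.** *Let $R\subset\Gamma\backslash SX$ be a flow-invariant Borel set meeting $\Gamma\backslash E$ in positive measure. Then $R$ has positive Liouville entropy.*

*Proof.* The partition below follows Mañé [Ma1]. Give $SX$ the Sasaki metric. By cocompactness, $f=\phi_1$ has a global Lipschitz constant $\Lambda\ge1$. Let $\mu_R$ be the normalised restriction of $\mu$ to $R$.

Choose a small ball $B\subset SX$ and $\varepsilon>0$ such that $\operatorname{dist}(\gamma B,B)>\varepsilon$ for all $\gamma\in\Gamma\setminus\{1\}$. Identify $B$ with its image in the quotient. We can arrange that $\mu_R(B\cap E)>0$.

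Let $B_j\subset B$ be the set of points whose first return time to $B$, in the quotient, is $j$. Kac's lemma gives $\sum_j j\,\mu_R(B_j)\le1$. Divide $B_j$ into at most $\mathrm{const}\cdot\Lambda^{j\dim SX}$ Borel pieces of diameter at most $\varepsilon\Lambda^{-j}$. Together with the complement of $B$, these pieces form a countable partition $\mathcal P$ modulo null sets. It has finite entropy because $\sum_j j\,\mu_R(B_j)<\infty$.

Let $\mathcal P_n(z)$ be the atom of $\bigvee_{i=0}^{n-1}f^{-i}\mathcal P$ containing $z$. Let $z\in B$ have return times $0=n_0<n_1<\cdots$, and let $n=n_j$ with $j\geq 1$. We claim that
$$\mathcal P_n(z)\subset B(n):=\{y\in B:\operatorname{dist}(f^ny,f^nz)\le\varepsilon\text{ in }SX\}.\tag{4}$$
Any $y\in\mathcal P_n(z)$ has the same return times $n_0,\dots,n_j$. Suppose that $i<j$ and that $f^{n_i}y$ and $f^{n_i}z$ lie in the same translate of $B$, as they do for $i=0$. They then lie in the same piece, so their distance is at most $\varepsilon\Lambda^{-(n_{i+1}-n_i)}$. At time $n_{i+1}$ their distance is at most $\varepsilon$, so they again lie in the same translate. Induction proves (4).

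To estimate $\mu(B(n))$, write $f^nz=g_nz_n$, with $z_n$ in a fixed compact set $Z_0\subset SX$. Fix a compact identity neighbourhood $Q_0\subset G$. Invariance of $\mu$ and Fubini's theorem give
$$|Q_0|\,\mu(B(n))=\int_{Q_0^{-1}B}\big|\{g\in Q_0:gy\in B(n)\}\big|\,d\mu(y).$$
If $gy$ and $g'y$ both lie in $B(n)$, then $g'g^{-1}$ moves $f^nz$ by at most $2\varepsilon$. This is because $G$ acts isometrically and commutes with $f$.

By properness, there is a compact set $Q$ containing $Q_0Q_0^{-1}$ and every element that moves some point of $Z_0$ by at most $2\varepsilon$. The set inside the integral thus lies in a right translate of $Q\cap g_nQg_n^{-1}$. Also $\operatorname{dist}(o,g_no)=\operatorname{dist}(o,\pi(f^nz))+O(1)$. Lemma 4.1 now gives
$$\mu_R(\mathcal P_n(z))\le c_3\,e^{-c_2\operatorname{dist}(o,\pi(f^nz))}\qquad(n=n_j).$$

By the Shannon–McMillan–Breiman theorem, $-\frac1n\log\mu_R(\mathcal P_n(z))$ converges almost everywhere, and its limit has integral $h_{\mu_R}(f,\mathcal P)$. Evaluating the limit along return times, we obtain
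$$h_{\mu_R}(f)\ge c_2\int_B\ell\,d\mu_R>0.\qquad∎$$

Together with §3, this proves **Theorem B** and **Theorem A(2)**.

## 5. Integrals on non-elliptic regions

We prove **Theorem A(3)** by a version of Mautner's argument. Let $T_gu(x)=u(xg)$ on $L^2(\Gamma\backslash G)$, with Haar probability measure. Under the hypotheses of A(3), the Howe–Moore theorem [HM] states that
$$\langle T_gu,u\rangle\to\Big|\int u\Big|^2\quad\text{as }g\to\infty\text{ in }G.$$

Let $F$ be a measurable integral on $S_C$. Replacing it by $\arctan F$, we may assume it is bounded. Write $\phi_n(x,m)=(xg_n(m),m_n)$ and $F_m=F(\cdot,m)$. For almost every $m$ and all $n$,
$$F_m=T_{g_n(m)}F_{m_n}.$$

The map $m\mapsto F_m$ is measurable with values in a separable Hilbert space. Apply Poincaré recurrence for the Euler flow to the preimages of a countable base. For almost every $m$ this gives $n_j\to\infty$ with $F_{m_{n_j}}\to F_m$. By unitarity,
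$$\|T_{g_{n_j}(m)}F_m-F_m\|=\|F_m-F_{m_{n_j}}\|\to0.$$
On $E_C$ we have $g_n(m)\to\infty$. Hence $\|F_m\|^2=|\int F_m|^2$, so $F_m$ is constant. This proves the first assertion.

Now let $F$ be a continuous integral on $U_C$. By homogeneity, the first assertion applies on every energy level. By (3) and Fubini's theorem, the closed set
$$\{m\in C:F(\cdot,m)\text{ is constant}\}$$
has positive Lebesgue measure.

If $F$ is $C^1$, then over this set $dF$ lies in the span of the differentials of the components of $m$. If $F$ is analytic, then for all $x,x'$ the function $F(x,m)-F(x',m)$ vanishes on a subset of positive measure of the connected set $C$. It therefore vanishes identically. ∎

## 6. Elliptic regions and the end of the proof of Theorem A

**Proof of A(1).** If $\xi$ has centraliser contained in $\mathfrak k$, then $\operatorname{ad}\xi$ is invertible on $\mathfrak p$. Since $\exp:\mathfrak p\to G/K$ is a $K$-equivariant diffeomorphism, the Killing field of $\xi$ on $G/K$ has exactly one zero, and it is nondegenerate. Assigning to each $\xi\in C$ this zero gives a continuous equivariant map $C\to G/K$. Hence $G$ acts properly on $C$.

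Fix the values of $H$ and of $J\in C$. Then $m$ lies in the intersection of an ellipsoid with the closed orbit $\operatorname{Ad}(G)J$, which is a compact subset of $C$. Since $\operatorname{Ad}_gm=J$, properness confines $g$ to a compact set. So the level sets of $(H,J)$ in $G\times C$ are compact, and the geodesics are bounded.

Lattices in $G$ are finitely generated. By Selberg's lemma, $\operatorname{Ad}\Gamma$ has a torsion-free normal subgroup $\Gamma'$ of finite index. The analytic manifold $\Gamma'\backslash C$ embeds analytically in a Euclidean space [Gr], say with coordinates $u_i$. The coefficients of the polynomials
$$\prod_{\gamma\in\operatorname{Ad}\Gamma/\Gamma'}(t-u_i\circ\gamma)$$
are $\Gamma$-invariant analytic functions. Together they define a map with finite fibres on $\Gamma'\backslash C$, which therefore has rank $d$ somewhere. Choose $d$ of them, $F_1,\dots,F_d$, independent at one point and hence almost everywhere.

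The functions $F_i\circ J$ descend to $U_C$. They are independent almost everywhere because $J$ is a submersion. They commute with all functions of $m$ by Noether's theorem.

Suppose now that $f_1,\dots,f_k$ make the Euler equation integrable on $C$. The map $(m,J)$ has rank $2d-r$. So the functions $f_i(m)$ and $F_j(J)$ together have rank at least
$$2d-r-(d-k)=2d-k$$
almost everywhere, and the $k$ functions $f_i$ commute with all of them. This is noncommutative integrability in the sense of Nekhoroshev [Ne].

By Sard's theorem, almost every $m$ lies on a regular level of $f=(f_i)$. The corresponding level set of $(f,J)$ is a compact manifold of dimension $(d-k)+r=k$. The Hamiltonian fields of the $f_i$ are tangent to it, independent and commuting. Its components, and their images in $U_C$, are therefore tori with linear flow. ∎

**Proof of A(4).** In a left-invariant frame, $D\phi_t$ is block triangular. Its diagonal blocks are $\operatorname{Ad}(g(t)^{-1}g(0))$ and the derivative of the Euler flow. Almost everywhere, the Lyapunov spectrum is the union of the spectra of the two blocks.

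Since $\log\|\operatorname{Ad}g\|$ is comparable to $\operatorname{dist}(o,go)$, the first block has a positive exponent exactly where $\ell>0$. This never happens for elliptic $C$. By (3), it happens on a set of positive measure for non-elliptic $C$.

Pesin's formula [Ma1] states that, for a smooth diffeomorphism of a compact manifold with an absolutely continuous invariant probability measure, the entropy is the integral of the sum of the positive exponents. Applying it to both flows proves the claim. ∎

**Proof of Corollary D.** For these metrics, $\Omega-m/\alpha\in\mathfrak k$. Thus $u(t)=e^{-tJ/\alpha}g(t)$ satisfies $u^{-1}\dot u\in\mathfrak k$, and
$$g(t)o=e^{tJ/\alpha}g(0)o.$$
This is the known form of these geodesics; see [BVY, §3] and the references there.

If $C$ is not elliptic, $J$ is conjugate to a sum of commuting elements $\eta\in\mathfrak k$ and $0\ne\xi\in\mathfrak p$. Hence $\ell=|\xi|/\alpha>0$, with $|\xi|^2=(\xi,\xi)$. For $SL(n,\mathbb R)$ with $n\ge3$ there are no elliptic components, because $\lfloor n/2\rfloor<n-1$. Now apply A(2) and A(3). ∎

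## 7. Proof of Theorem C

The basis $e_i$ is orthogonal for $(\,,)$, with squares $1,1,-1$, and
$$[e_1,e_2]=-e_3,\qquad[e_3,e_1]=e_2,\qquad[e_3,e_2]=-e_1.$$
For $m=\sum m_ie_i$ we have $\Omega=a_1m_1e_1+a_2m_2e_2-a_3m_3e_3$, and
$$2H=a_1m_1^2+a_2m_2^2+a_3m_3^2,\qquad\Delta=m_1^2+m_2^2-m_3^2.$$
The Euler equation reads
$$\dot m_1=-(a_2+a_3)m_2m_3,\qquad\dot m_2=(a_1+a_3)m_1m_3,\qquad\dot m_3=(a_1-a_2)m_1m_2.\tag{5}$$
Its right-hand side is $\frac12\nabla H\times\nabla\Delta$.

We use the classical facts that the flow $q\mapsto q\exp(te_1)$ on $\Gamma\backslash G$ is mixing and has entropy $1$ for Haar measure, for every lattice [HM, EL].

**Part 1.** By (5), $H$ and $\Delta$ are independent almost everywhere. So A(1) applies with $k=2$ on each half of $\{\Delta<0\}$. At least one of the three independent functions $F_i\circ J$ is independent of $H$ and $\Delta$, and it commutes with both. Moreover, almost every orbit is a linear winding on a torus, so this region contributes no Liouville entropy.

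**Part 2.** On $\{\Delta>0\}$ write
$$m=s(\cosh u\cos\theta\;e_1+\cosh u\sin\theta\;e_2+\sinh u\;e_3),\qquad s=\sqrt\Delta.$$
Put $\sigma(m)=\exp(\theta e_3)\exp(ue_2)$. This is a well-defined analytic map to $PSL(2,\mathbb R)$, and $m=\operatorname{Ad}_\sigma(se_1)$.

Change variables to $q=g\sigma(m)$. This change descends to the quotient by $\Gamma$. Since $\operatorname{Ad}_q(se_1)=J$ and $s$ are constant, $q^{-1}\dot q=\lambda e_1$ for a scalar $\lambda$. Now
$$q^{-1}\dot q=\operatorname{Ad}_\sigma^{-1}(\Omega+\dot\theta e_3)+\dot u\,e_2.$$
Pairing with $se_1$ gives
$$s\lambda=2H-m_3\dot\theta,$$
an analogue of the rigid-body phase formula [Mo]. From (5) and the formula for $H$,
$$\dot\theta=\frac{m_1\dot m_2-m_2\dot m_1}{m_1^2+m_2^2}=m_3(w+a_3),\qquad 2H=s^2w+m_3^2(w+a_3).\tag{6}$$
Hence $s\lambda=s^2w$, that is,
$$\dot q=s\,w(\theta)\,qe_1.\tag{7}$$
So $q$ follows the hyperbolic geodesic flow at a strictly positive speed, which is determined by the Euler equation.

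Restrict to $H=\frac12$. By (5), equilibria with $\Delta>0$ occur only for $s^2\in\{I_1,I_2\}$. For the values of $s$ in the theorem, the level of $(H,\Delta)$ in $\mathfrak g$ is therefore a regular compact curve, and each component is a periodic orbit.

Let $\chi$ be the time average of $sw$ on such an orbit. There is an analytic function $\psi$ on the orbit with $\dot\psi=sw-\chi$. By (7), the variable $\tilde q=q\exp(-\psi e_1)$ satisfies $\dot{\tilde q}=\chi\tilde qe_1$. This is the required conjugacy.

By (6), $\dot\theta^2=(1-s^2w)(w+a_3)$. For $s^2<I_1$ the angle $\theta$ rotates. For $I_1<s^2<I_2$ it oscillates across a component of $\{s^2w<1\}$. The symmetries of $w$ then give the stated formula for $\chi(s)$.

The product of a mixing flow and a circle rotation flow is ergodic, and here its entropy is $\chi(s)$. The invariant measure has full support, so a continuous integral is constant on each of these components. By homogeneity the same holds at every energy. These regular levels fill a dense subset of $\{\Delta>0\}$, so $dF\wedge dH\wedge d\Delta\equiv0$ for every $C^1$ integral $F$.

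**Part 3.** Entropy is the integral of the entropies of the ergodic components. Thus
$$h_\mu=\int_{\Delta>0}\chi\,d\mu=\int_{\Delta>0}sw\,d\mu.$$
Extend $sw$ by zero to $\{\Delta\le0\}$. It is homogeneous of degree one, so its mean over the ellipsoid is $\frac43$ times its mean over the solid ellipsoid $\{2H\le1\}$. The latter has volume $\frac{4\pi}3(a_1a_2a_3)^{-1/2}$. Using $dm_1\,dm_2\,dm_3=s\,ds\,d\theta\,dm_3$ and (6), we get
$$h_\mu=\frac{\sqrt{a_1a_2a_3}}{\pi}\int_0^{2\pi}w\iint_{s>0,\ ws^2+(w+a_3)m_3^2\le1}s^2\,ds\,dm_3\;d\theta.$$
The inner integral equals $\frac\pi8w^{-3/2}(w+a_3)^{-1/2}$. Substituting $t=\tan\theta$ gives
$$h_\mu=\frac{\sqrt{a_1a_2a_3}}2\int_0^{\pi/2}\frac{d\theta}{\sqrt{w(w+a_3)}}
=\frac{\sqrt{a_1a_2a_3}}2\int_0^\infty\frac{dt}{\sqrt{(a_1+a_2t^2)\big(a_1+a_3+(a_2+a_3)t^2\big)}}.$$
Gauss's formula states that $\int_0^\infty[(x^2+t^2)(y^2+t^2)]^{-1/2}dt=\pi/(2\operatorname{AGM}(x,y))$. With the homogeneity of $\operatorname{AGM}$, it yields
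$$h_\mu=\frac{\pi\sqrt{a_1a_2a_3}}{4\operatorname{AGM}\big(\sqrt{a_1(a_2+a_3)},\sqrt{a_2(a_1+a_3)}\big)}
=\frac{\pi}{4\operatorname{AGM}\big(\sqrt{I_2+I_3},\sqrt{I_1+I_3}\big)}.$$

**Part 4.** Over the equilibrium $m=\sqrt{I_1}\,e_1$, the flow is $g\mapsto g\exp(te_1/\sqrt{I_1})$. Hence $h_{\rm top}\ge1/\sqrt{I_1}$.

Conversely, take any ergodic invariant probability measure. By the Poincaré–Bendixson theorem, its projection to the ellipsoid is carried by a single equilibrium or periodic orbit $\gamma$. Let $T>0$ be a period. For $m\in\gamma$, the map $\phi_T$ acts on $\Gamma\backslash G\times\{m\}$ as right translation by $g(T)$, where $g(t)$ is the geodesic starting at $(1,m)$.

On the compact invariant manifold $\Gamma\backslash G\times\gamma$, the sum of the positive Lyapunov exponents of $\phi_T$ is therefore the translation length of $g(T)$ in the hyperbolic plane $G/K$. (This length is zero if $g(T)$ is not hyperbolic.) Writing $\Omega=\sum\omega_ie_i$, it is at most
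$$\operatorname{dist}(o,g(T)o)\le\int_0^T\sqrt{\omega_1^2+\omega_2^2}\,dt\le\frac T{\sqrt{I_1}}.$$
By Ruelle's inequality, entropy is at most the integral of the sum of the positive exponents. So the flow has entropy at most $1/\sqrt{I_1}$ for this measure. The variational principle gives $h_{\rm top}\le1/\sqrt{I_1}$; see [Ma2] for both results. ∎
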